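\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\NO}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Art}{Art}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\FMP}{FMP}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Orb}{Orb}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

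\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\begin{document}

\title[Formal moduli problems with norms]
{Formal moduli problems for equivariant ring spectra with norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 55P43, 55P91; Secondary 14D15}

\begin{abstract}
The theorem of Lurie and Pridham, extended to all characteristics by
Brantner and Mathew, recovers a formal moduli problem from a Lie
structure on its tangent complex. We prove the corresponding theorem for
commutative ring $G$-spectra with Hill--Hopkins--Ravenel norms. It holds
for every finite group $G$, every $N_\infty$ operad, and every connective
base, with no Noetherian hypothesis and without inverting the order of
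$G$. As consequences, formal groups with norms have unique deloopings,
and rational formal moduli problems with all norms are classified by
coefficient systems of differential graded Lie algebras.
\end{abstract}

\maketitle

\section{Introduction}

A guiding principle of deformation theory, going back to Deligne,
Drinfeld, and Feigin, holds that the formal neighborhood of a point in a
moduli space is determined by a Lie algebra. Lurie~\cite{DAGX} and
Pridham~\cite{Pridham} made this a theorem in characteristic zero. In
positive characteristic differential graded Lie algebras no longer
suffice, and Brantner--Mathew~\cite{BrMa} found their replacement, the
partition Lie algebras. To state the spectral form of their result, let
$K_n=\Sigma|\Pi_n|^{\diamond}$ be the doubly suspended $n$th partition
complex, with $K_1=S^0$.

\begin{thm}[Lurie, Pridham, Brantner--Mathew]\label{main:classical}
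Let $k$ be a field. The tangent complex identifies formal moduli problems
on Artinian $E_\infty$ $k$-algebras with the algebras over a monad on
$\Mod_k$ that preserves sifted colimits. For $V$ connective and perfect,
this monad takes the dual of $V$ to the dual of
$\bigoplus_{n\geq1}(K_n\otimes V^{\otimes n})_{h\Sigma_n}$.
\end{thm}

There are now versions of this theorem over coherent rings and
schemes~\cite{BCN,BMN}, for nilpotent thickenings that are not of finite
type~\cite{Marlasca}, and for algebras over operads in chain
complexes~\cite{CCN,LGR}.

The commutative rings of genuine equivariant homotopy theory fall outside
all of these versions. They carry the norms of
Hill--Hopkins--Ravenel~\cite{HHR}, or a collection of them selected by an
$N_\infty$ operad~\cite{BH}. For a nontrivial group, the rings with all
norms are not the algebras in $G$-spectra over any ordinary
$\infty$-operad~\cite{LLP}. The first-order part of their deformation
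theory has been developed by Hill~\cite{Hill} for Tambara functors and by
Lenz--Stahlhauer~\cite{LS} for ring spectra. A new feature already appears
at first order: on an ideal of square zero the norms become additive, but
they need not vanish~\cite{Strickland,Hill}. To our knowledge, the
problem of classifying formal moduli problems in the presence of norms
has remained open. We solve it here for finite groups.

Let $G$ be a finite group, $\NO$ an $N_\infty$ $G$-operad, and $k$ a
connective $\NO$-algebra in genuine $G$-spectra. A \emph{normed
$k$-module} is a spectrum object $M$ in augmented $\NO$-algebras over $k$.
It has an underlying $k$-module $uM$ and determines a split square-zero
extension $k\oplus M$. Each augmented algebra $A$ has a cotangent fiber
$LA$, which is a normed $k$-module. Fix any essentially small stable
subcategory $\cC$ of normed $k$-modules whose underlying modules are
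bounded; for example, one can take those with homotopy of finite total
length. An algebra is \emph{Artinian} if it is built from $k$ by finitely
many square-zero extensions by connective objects of $\cC$. Formal moduli
problems are functors on these algebras satisfying the usual gluing
conditions, and their tangent complexes lie in the category
\[
\cC^\vee=\Fun^{\mathrm{ex}}(\cC,\Sp)
\]
of exact functors. This is the analogue of the category of pro-coherent
modules in~\cite{BCN,BMN}. We write $M^\vee\in\cC^\vee$ for the mapping
spectrum functor $\hom(M,-)$. Section~\ref{sec:background} gives the
definitions in full.

\begin{thm}\label{main:main}
The tangent complex identifies formal moduli problems on Artinian
augmented $\NO$-algebras over $k$ with the algebras over a monad $\bL$ on
$\cC^\vee$. The underlying functor of $\bL$ is the unique functor that
preserves sifted colimits and is given on the duals of connective
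$M\in\cC$ by
\[
\bL(M^\vee)=L(k\oplus M)^\vee.
\]
The normed module $L(k\oplus M)$ has underlying $k$-module
\[
\bigoplus_{n\geq1}\bigl(K_n\otimes(uM)^{\otimes_k n}\bigr)_{h\Sigma_n}.
\]
\end{thm}

We call $\bL$-algebras \emph{normed partition Lie algebras}. When $G$ is
trivial, $k$ is a field, and $\cC$ consists of the perfect modules,
Theorem~\ref{main:main} reduces to Theorem~\ref{main:classical}. In general
$k$ can be the equivariant sphere spectrum, or the Eilenberg--Mac\,Lane
spectrum of any Tambara functor. Theorem~\ref{main:omnibus} gives a
relative version for a map $\Lambda\to k$, which covers problems of
lifting from characteristic $p$ to characteristic zero or to the sphere.

As a first consequence, passing from a formal moduli problem to its formal
group of automorphisms loses no information.

\begin{thm}\label{main:groups}
In the setting of Theorem~\ref{main:main}, the loop functor is an
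equivalence from formal moduli problems to group objects in formal moduli
problems.
\end{thm}

Rationally, the classification can be stated in classical terms. Write
$\Orb_G$ for the orbit category and $\Lie_\bQ$ for the $\infty$-category of
rational differential graded Lie algebras.

\begin{thm}\label{main:rational}
Let $\NO$ be a $G$-$E_\infty$ operad, let $k$ be the rational equivariant
sphere spectrum, and let $\cC$ consist of the normed modules whose
geometric fixed points are all perfect over $\bQ$. Then the
$\infty$-category of formal moduli problems is equivalent to
$\Fun(\Orb_G^{\op},\Lie_\bQ)$.
\end{thm}

The main point in Theorem~\ref{main:main} is that the tangent complex
preserves sifted colimits of formal moduli problems, although these are
not computed objectwise. Gaitsgory--Rozenblyum~\cite{GR} approach the
characteristic zero theorem through the same statement. We deduce it from
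a descent property of the cotangent fiber along square-zero extensions.
Without norms, we prove this property by filtering the algebras and
observing that each weight of the cotangent fiber is polynomial. That idea
comes from~\cite{BrMa}, although we use finite filtrations in place of adic
ones and so need no theory of complete Noetherian rings. To restore the
norms, we use the multiplicative tom Dieck splitting of
Blumberg--Mandell~\cite{BlMa}. It implies that normed modules have cofree
resolutions whose length is bounded in terms of the subgroup lattice
of~$G$.

We do not compute the operations on the homotopy groups of normed
partition Lie algebras, and we do not treat animated Tambara functors or
infinite groups. Section~\ref{sec:speculation} discusses these questions.

\section{Background on normed modules, Artinian algebras, and tangent
complexes}\label{sec:background}

This section fixes notation and adapts the standard definitions
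of~\cite[\S1]{DAGX} to algebras with norms. Throughout the paper,
categories are $\infty$-categories and all constructions are derived.

Let $\Sp^G$ be the category of genuine $G$-spectra, with smash product
$\otimes$ and unit $\bS$. We use the $t$-structure defined by the homotopy
Mackey functors $\pi_i$. For a real number $c$, we call $X$
\emph{$c$-connective} if $\pi_iX=0$ for $i<c$. Connectivity is preserved by
colimits and adds under smash products. The geometric fixed point functors
$\Phi^H$ are symmetric monoidal, preserve colimits, and jointly detect
equivalences and connectivity.

The category $\Alg_\NO$ of $\NO$-algebras in genuine $G$-spectra is
presentable, and its forgetful functor to $\Sp^G$ is conservative and
preserves limits and sifted colimits. The functor that forgets only the
norms,
\[
U\colon\Alg_\NO\longrightarrow\CAlg(\Sp^G),
\]
therefore has the same three properties. We write $j_*$ for its left
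adjoint. A module over an $\NO$-algebra $A$ means a module over $UA$, and
$L_{B/A}$ always denotes the $E_\infty$ cotangent complex of $UA\to UB$.

Fix a map $\Lambda\to k$ of $\NO$-algebras with $k$ connective. Let $\cA$
be the category of $\NO$-algebras under $\Lambda$ and over $k$. The
theorems in the introduction concern the case $\Lambda=k$.

\begin{defn}
The category of \emph{normed $k$-modules} is the stabilization
$\cM=\Sp(\cA)$. We write $k\oplus M$ for $\Omega^\infty M$, and
$L\colon\cA\to\cM$ for the left adjoint of $\Omega^\infty$.
\end{defn}

The category $\cM$ does not depend on $\Lambda$, since the pointed objects
of $\cA$ are the augmented $k$-algebras. The same construction for
$E_\infty$ algebras produces the category $\Mod_k$ of $k$-modules in
$\Sp^G$, by the theorem of Basterra--Mandell~\cite{BaMa} in the general form
\cite[7.3.4.13]{HA}. Thus $U$ induces a conservative exact functor
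\[
u\colon\cM\longrightarrow\Mod_k
\]
with $U(k\oplus M)\simeq k\oplus uM$. We call $M$ connective, bounded, or
bounded above when $uM$ is. Fix an essentially small stable subcategory
$\cC\subset\cM$ consisting of bounded objects, and let $\cC_{\geq0}$ be its
subcategory of connective objects.

For $A\in\cA$ and a map $\eta\colon A\to k\oplus M[1]$ in $\cA$, we write
\begin{equation}\label{eq:sqz}
A_\eta=A\times_{k\oplus M[1]}k
\end{equation}
for the pullback along the zero section.

\begin{defn}
The category $\Art$ of \emph{Artinian} algebras is the smallest full
subcategory of $\cA$ that contains $k$ and contains $A_\eta$ whenever
$A\in\Art$ and $M\in\cC_{\geq0}$. A \emph{formal moduli problem} is a functor
$X$ from $\Art$ to spaces such that $X(k)$ is contractible and $X$
preserves each of these pullbacks~\eqref{eq:sqz}. We write $\FMP$ for the
category of formal moduli problems.
\end{defn}

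Proposition~\ref{prop:artinian} below shows that this definition includes
the expected nilpotent thickenings of $k$.

If $\eta'$ is the composite of $\eta$ with the projection
$A\times_kB\to A$, then
\begin{equation}\label{eq:product}
A_\eta\times_kB\simeq(A\times_kB)_{\eta'}.
\end{equation}
By induction, $\Art$ is closed under finite products in $\cA$, and formal
moduli problems preserve them. Hence $\FMP$ is a full subcategory of the
category $\cP$ of all finite-product-preserving functors from $\Art$ to
spaces. Write $\Spf A=\Map_\cA(A,-)$. By \cite[\S5.5.8]{HTT}, the functor
$\Spf\colon\Art^{\op}\to\cP$ preserves finite coproducts and exhibits
$\cP$ as the free completion under sifted colimits, and sifted colimits in
$\cP$ are computed objectwise.

\begin{defn}
The \emph{tangent complex} $T\colon\cP\to\cC^\vee$ is the functor that
preserves sifted colimits and satisfies $T(\Spf A)=(LA)^\vee$.
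\end{defn}

On formal moduli problems this agrees with the usual definition.

\begin{prop}\label{prop:tangent}
For $X\in\FMP$ and $M\in\cC_{\geq0}$, there is a natural equivalence
$X(k\oplus M)\simeq\Omega^\infty(TX)(M)$. The restriction of $T$ to $\FMP$ is
conservative and preserves limits.
\end{prop}

\begin{proof}
For any $X\in\cP$, the functor $M\mapsto X(k\oplus M)$ on the additive
category $\cC_{\geq0}$ preserves finite products. It therefore lifts
uniquely to an additive functor $t_X$ with values in connective spectra.
The assignment $X\mapsto t_X$ preserves sifted colimits, and
$t_{\Spf A}(M)=\tau_{\geq0}\hom(LA,M)$. Extending from representable functors
by sifted colimits, we obtain a natural map $t_X(M)\to(TX)(M)$ that induces
an equivalence
\[
\colim_n\Sigma^{-n}t_X(M[n])\simeq(TX)(M).
\]
If $X$ is a formal moduli problem, then
$X(k\oplus M[n])\simeq\Omega X(k\oplus M[n+1])$ for all $n\geq0$. The maps
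in the colimit are then equivalences on $\Omega^\infty$, which gives the
first statement.

Limits in $\FMP$ are computed objectwise, and every object of $\cC$ has a
connective suspension, so $T$ preserves limits. Finally, $X(A_\eta)$ is the
fiber of $X(A)\to\Omega^\infty(TX)(M[1])$. Induction on $A$ shows that $T$
is conservative on $\FMP$.
\end{proof}

\section{Tools for cotangent fibers of $\NO$-algebras}\label{sec:tools}

We need two kinds of tools. The first compares normed modules with
ordinary modules, and the second controls cotangent complexes of filtered
$E_\infty$ algebras.

The comparison rests on the following result of Blumberg--Mandell
\cite[Theorems 1.3 and 4.1]{BlMa}, which we have applied to the restriction
of $\NO$ to each subgroup. (Restriction commutes with $j_*$.) Here
$W_HK$ is the Weyl group, and $(-)\otimes_WEW$ is the colimit of a
$W$-action in $E_\infty$ rings.

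\begin{thm}[Multiplicative tom Dieck splitting]\label{thm:tD}
For $R\in\CAlg(\Sp^G)$ and $H\leq G$, there is a natural equivalence of
$E_\infty$ rings
\[
\coprod_{(K)}\Phi^KR\otimes_{W_HK}EW_HK\simeq\Phi^H(Uj_*R).
\]
The coproduct runs over the conjugacy classes of subgroups $K\leq H$ for
which $H/K$ is admissible for $\NO$. On the factor $K=H$, the map is
induced by the unit $R\to Uj_*R$.
\end{thm}

\begin{prop}\label{prop:adjoints}
The functor $U$ preserves colimits. The functor $u$ has a left adjoint
$j$ and a right adjoint $r$, and for $A\in\cA$ there is a natural
equivalence
\[
uLA\simeq k\otimes_AL_{A/\Lambda}.
\]
\end{prop}

\begin{proof}
By Theorem~\ref{thm:tD}, the functor $Uj_*$ preserves finite coproducts.
Every $\NO$-algebra is a geometric realization of algebras of the form
$j_*R$, and $U$ preserves sifted colimits. So $U$ preserves finite
coproducts, and hence all colimits.

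The induced functor from $\cA$ to $E_\infty$ algebras under $\Lambda$ and
over $k$ thus preserves limits and colimits. It follows that $u$ is
accessible and preserves limits, so it has a left adjoint. The functor on
algebras also has a right adjoint. Both are left exact, so they induce an
adjunction $u\dashv r$ on spectrum objects in which $r$ commutes with
$\Omega^\infty$. Taking left adjoints shows that $u$ commutes with
$\Sigma^\infty_+$, which is the displayed formula.
\end{proof}

Theorem~\ref{thm:tD} now gives an additive splitting for free normed
modules.

\begin{prop}\label{prop:free}
For $X\in\Sp^G$ and $H\leq G$,
\[
\Phi^H\bigl(uj(k\otimes X)\bigr)\simeq
\Phi^Hk\otimes\bigoplus_{(K)}(\Phi^KX)_{hW_HK},
\]
with indexing as in Theorem~\ref{thm:tD}, and the unit of $j\dashv u$ is
the inclusion of the summand $K=H$. Consequently:
\begin{enumerate}
\item $uj$ preserves connective objects, and $ur$ preserves objects that
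are bounded above.
\item If $V\in\Mod_k$ has $\Phi^KV=0$ for all proper subgroups $K<H$, then
the unit $V\to ujV$ is an equivalence on $\Phi^H$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $P=j_*\Sym X$ be the free $\NO$-algebra on $X$, augmented by sending
$X$ to zero. Maps $\Lambda\otimes P\to k\oplus M$ in $\cA$ correspond to
maps $X\to uM$, so $L(\Lambda\otimes P)\simeq j(k\otimes X)$.
Proposition~\ref{prop:adjoints} then gives
\[
uj(k\otimes X)\simeq k\otimes(\bS\otimes_PL_{P/\bS}).
\]
The functor $\Sym$ commutes with $\Phi^K$ and takes colimits of spectra to
colimits of $E_\infty$ rings. So Theorem~\ref{thm:tD} identifies $\Phi^HUP$
with the free augmented $E_\infty$ ring on
$\bigoplus_{(K)}(\Phi^KX)_{hW_HK}$. Since $\Phi^H$ is symmetric monoidal
and preserves colimits, it commutes with cotangent fibers. This proves the
formula and identifies the unit.

Any $k$-module $V$ is the geometric realization of the free modules
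$k\otimes(k^{\otimes q}\otimes V)$, and $uj$ preserves colimits. If $V$ is
connective, or satisfies the hypothesis of~(2), then so does
$k^{\otimes q}\otimes V$. This proves~(2) and the first half of~(1). The
second half follows because $ur$ is right adjoint to $uj$.
\end{proof}

The next proposition is the form in which the splitting enters the main
proof. Let $e$ be the largest length of a chain
$1=H_0<H_1<\dots<H_e=G$ of subgroups.

\begin{prop}\label{prop:resolution}
Every normed $k$-module that is bounded above has a filtration with $e+1$
layers, each of the form $rV$ for a $k$-module $V$ that is bounded above.
\end{prop}

\begin{proof}
Let $Q$ be the cofiber of the counit $ju\to\id_\cM$. By the triangle
identity,
\[
uQM\simeq\Sigma\cofib(uM\to ujuM).
\]
Proposition~\ref{prop:free}(2) therefore shows that $\Phi^HuQM=0$ as soon
as $\Phi^KuM=0$ for all proper subgroups $K<H$. By induction on $i$, we
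have $\Phi^HuQ^iM=0$ whenever all subgroup chains in $H$ have length less
than $i$. Since $u$ is conservative, $Q^{e+1}=0$.

The right adjoint of $Q$ is $Q'=\fib(\id_\cM\to ru)$, so $(Q')^{e+1}=0$ as
well. By Proposition~\ref{prop:free}(1), $Q'$ preserves objects that are
bounded above. For such an object $N$, the fiber sequences
\[
(Q')^{i+1}N\longrightarrow(Q')^iN\longrightarrow ru(Q')^iN,
\qquad 0\leq i\leq e,
\]
give the filtration.
\end{proof}

Proposition~\ref{prop:free}(1) also shows that $u$ is $t$-exact for the
$t$-structure on $\cM$ generated by the objects $jV$ with $V$ connective.
This gives a way to recognize Artinian algebras from their homotopy. We
record it to indicate the scope of the main theorem; the proof of that
theorem does not use it.

\begin{prop}\label{prop:artinian}
Let $\cS$ be an essentially small Serre class of $\pi_0k$-modules, and
suppose $\cC$ consists of all bounded normed modules with homotopy in
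$\cS$. Let $A\in\cA$, let $J$ be the fiber of $A\to k$, and let $I$ be the
kernel of the map of Green functors $\pi_0A\to\pi_0k$. Suppose that $J$ is
connective and bounded, that $I$ is nilpotent, and that every
$I^a\pi_nJ/I^{a+1}\pi_nJ$ lies in $\cS$. Then $A$ is Artinian.
\end{prop}

\begin{proof}
Suppose given a map $A\to B$ in $\cA$ with $B$ Artinian, whose fiber $J_B$
is $n$-connective, has $\pi_nJ_B=I^a\pi_nJ$, and agrees with $J$ in higher
degrees. We start with $B=k$ and $n=a=0$. The cofiber $\Sigma J_B$ of
$A\to B$ is $(n+1)$-connective, so by \cite[7.4.3.12]{HA} the canonical map
$B\otimes_A\Sigma J_B\to L_{B/A}$ has $(2n+2)$-connective fiber. Put
\[
M[1]=\tau_{\leq n+1}\cofib(LA\to LB).
\]
By Proposition~\ref{prop:adjoints}, $uM$ is $I^a\pi_nJ/I^{a+1}\pi_nJ$ in
degree $n$, so $M\in\cC_{\geq0}$. The resulting map
$\eta\colon B\to k\oplus M[1]$ is canonically null on $A$. This gives a
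lift $A\to B_\eta$, for which $J_B\to uM$ is the quotient map on $\pi_n$.
Replacing $B$ by $B_\eta$ thus increases $a$ by one. When $I^a\pi_nJ=0$, we
pass to $n+1$. After finitely many steps the fiber is zero.
\end{proof}

We turn to filtered $E_\infty$ algebras; norms play no part in the rest of
this section. A \emph{filtered} $G$-spectrum is a diagram
$F^0\leftarrow F^1\leftarrow\cdots$ in $\Sp^G$. We use the Day convolution
product
\[
F^w(X\otimes Y)=\colim_{a+b\geq w}F^aX\otimes F^bY,
\]
for which $F^0$ and $\gr$ are symmetric monoidal and preserve limits and
colimits. Write $V(w)$ for the filtered object with $F^i=V$ for $i\leq w$
and $F^i=0$ for $i>w$. Then
\begin{equation}\label{eq:filtmaps}
\Map(X,V(w))\simeq\Map(F^0X/F^{w+1}X,V),
\end{equation}
and likewise for $k$-modules. We regard $k$ as the filtered algebra $k(0)$.

\begin{defn}
A filtered $E_\infty$ algebra $R$ over $k$ is a \emph{finite thickening} if
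$\gr^0R\to k$ is an equivalence, every $F^iR$ is connective, and there is
a $d\geq1$ with $F^iR=0$ for $i>d$. We call any such $d$ a \emph{depth}
of~$R$.
\end{defn}

We use an explicit formula for the filtered cotangent complex $L_{k/R}$.
Define augmented filtered $k$-algebras by
\[
B_0=k\otimes_Rk,\qquad B_{m+1}=k\otimes_{B_m}k,
\]
and let $I_m$ be the augmentation ideal of $B_m$. By base change,
$L_{k/R}$ is the cotangent fiber of $B_0$, that is, its suspension spectrum
in augmented $k$-algebras. Since $B_m$ is the $m$-fold suspension of $B_0$,
the usual formula $\Omega^\infty\Sigma^\infty\simeq\colim\Omega^m\Sigma^m$
gives a natural equivalence
\begin{equation}\label{eq:stabilize}
L_{k/R}\simeq\colim_m\Sigma^{-m}I_m.
\end{equation}
In particular, $F^0L_{k/R}\simeq L_{k/F^0R}$.

\begin{prop}\label{prop:connectivity}
If $R$ is a finite thickening of depth $d$, then $F^wL_{k/R}$ is
$(w/d)$-connective for all $w\geq0$.
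\end{prop}

\begin{proof}
By~\eqref{eq:stabilize}, it suffices to show that $F^wI_m$ is
$(w/d+m)$-connective. The object $F^wB_0$ is the geometric realization of
the connective objects $F^w(k\otimes R^{\otimes q}\otimes k)$, and these
vanish for $qd<w$. So it is $(w/d)$-connective, and so is its retract
$F^wI_0$. The skeletal filtration of the bar construction builds $I_{m+1}$
from the objects $\Sigma^qI_m^{\otimes_kq}$ with $q\geq1$. By induction,
$F^w$ of this object is $(w/d+qm+q)$-connective.
\end{proof}

Call a coaugmented cosimplicial object in a stable category
\emph{$n$-finite} if it is right Kan extended from $\Delta_{\leq n}$.
Equivalently, its normalized terms vanish above degree $n$ and the
coaugmentation is an equivalence onto $\mathrm{Tot}_n$. This is a condition
on finite limits. It is therefore preserved by exact functors, shifts,
extensions, and arbitrary objectwise colimits. A contravariant exact
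functor takes an $n$-finite object to a colimit diagram.

The smash product of an $m$-finite object and an $n$-finite object is
$(m+n)$-finite. Indeed, by the coskeletal filtration, the $n$-finite objects
are generated under finite limits and shifts by the objects
$[q]\mapsto X^{(\Delta^i)_q}$ with $i\leq n$, coaugmented by $X$. For these
the claim holds because $\Delta^i\times\Delta^{i'}$ is a finite contractible
simplicial set of dimension $i+i'$.

\begin{prop}\label{prop:polynomial}
Let $R^\bullet$ be a coaugmented cosimplicial finite thickening such that
$\gr^aR^\bullet$ is $1$-finite for every $a\geq1$. Then
$\gr^wL_{k/R^\bullet}$ is $w$-finite for every $w\geq0$.
\end{prop}

\begin{proof}
Consider the coaugmented cosimplicial graded $G$-spectra whose weight $w$
part is $w$-finite for all $w$. By the preceding paragraphs, this class is
closed under colimits, shifts, and graded smash products. It contains the
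constant object $k$. It also contains $\gr R^\bullet$, whose weight zero
part is constant. Relative smash products are geometric realizations of
smash products, so by induction the class contains $\gr B_m$ for all $m$.
It then contains $\gr I_m\simeq\cofib(k\to\gr B_m)$, and hence
$\gr L_{k/R^\bullet}$ by~\eqref{eq:stabilize}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:main}

We now prove the following relative form of Theorem~\ref{main:main}. We
first derive the theorems of the introduction from it, and then reduce it
in two steps to the results of Section~\ref{sec:tools}.

\begin{thm}\label{main:omnibus}
Let $G$ be a finite group, $\NO$ an $N_\infty$ $G$-operad, and
$\Lambda\to k$ a map of $\NO$-algebras with $k$ connective. Let $\cC$ be an
essentially small stable subcategory of bounded normed $k$-modules. Then
$T\colon\FMP\to\cC^\vee$ preserves sifted colimits and is monadic. Its left
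adjoint takes $M^\vee$ to $\Spf(k\oplus M)$ for $M\in\cC_{\geq0}$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main:main}]
Take $\Lambda=k$, and let $\bL$ be the monad given by
Theorem~\ref{main:omnibus}. It preserves sifted colimits, and
$\bL(M^\vee)=T\Spf(k\oplus M)=L(k\oplus M)^\vee$. By
Proposition~\ref{prop:adjoints}, $uL(k\oplus M)$ is the $E_\infty$ cotangent
fiber of the trivial algebra $k\oplus uM$. This is the value on $uM$ of the
bar construction of the commutative operad, whose $n$th term is
$K_n$~\cite{Ching}.

For uniqueness, let $\cP'$ be the free completion of
$\cC_{\geq0}^{\op}$ under sifted colimits. Then $M\mapsto M^\vee$ extends to
a functor $\cP'\to\cC^\vee$, with right adjoint
$E\mapsto\Omega^\infty E|_{\cC_{\geq0}}$. As in the proof of
Proposition~\ref{prop:tangent}, the counit at a connective $M$ is the map
\[
\colim_n\Sigma^{-n}\tau_{\geq0}E(M[n])\longrightarrow E(M),
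\]
which is an equivalence. So $\cC^\vee$ is a reflective localization of
$\cP'$. In particular, the objects $M^\vee$ with $M\in\cC_{\geq0}$ generate
$\cC^\vee$ under sifted colimits, and a functor on $\cC^\vee$ that preserves
sifted colimits is determined by its restriction to them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:groups}]
For $\Lambda=k$, the category $\FMP$ has zero object $\Spf k$. The loop
functor has a left adjoint, given by geometric realization of group
objects. Since $T$ preserves limits and geometric realizations, it takes
the unit and counit of this adjunction to those of the corresponding
adjunction for $\cC^\vee$. These are equivalences because $\cC^\vee$ is
stable, and $T$ is conservative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:rational}]
Wimmer~\cite{Wimmer} shows that geometric fixed points identify rational
$G$-$E_\infty$ rings with $\Fun(\Orb_G,\CAlg_\bQ)$. Hence
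$\cM\simeq\Fun(\Orb_G,\Mod_\bQ)$, the functor $L$ is computed objectwise,
and Artinian algebras are objectwise Artinian. The orbit category is
finite and all of its endomorphisms are invertible. By Maschke's theorem
and induction over orbits, the objectwise perfect diagrams of
$\bQ$-modules, of either variance, are exactly the compact ones. So
objectwise duality $N\mapsto N^*$ induces an equivalence
$\cC^\vee\simeq\Fun(\Orb_G^{\op},\Mod_\bQ)$.

We use Lurie's Koszul duality functor $\mathfrak D$
\cite[\S\S1.3, 2.2, 2.3]{DAGX}. It takes an augmented $E_\infty$
$\bQ$-algebra contravariantly to a Lie algebra whose underlying complex is
the desuspended dual of the cotangent fiber. It takes $\bQ\oplus V$, for
$V$ connective and perfect, to the free Lie algebra on $V^*[-1]$, and it
takes the pullbacks~\eqref{eq:sqz} of Artinian algebras to pushouts.
Therefore
\[
\Psi(\mathfrak g)(A)=\Map(\mathfrak D\circ A,\mathfrak g)
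\]
defines a functor $\Psi\colon\Fun(\Orb_G^{\op},\Lie_\bQ)\to\FMP$ with
$T\Psi\mathfrak g\simeq\mathfrak g[1]$. Both categories are monadic over
$\cC^\vee$, and both monads preserve sifted colimits. So it suffices to
check that the induced map of monads is an equivalence on $M^\vee$ for
$M\in\cC_{\geq0}$. Evaluated at $N\in\cC$, this map is the duality
equivalence
\[
\hom(L(k\oplus M),N)\simeq\hom(N^*,L(k\oplus M)^*).\qedhere
\]
\end{proof}

It remains to prove Theorem~\ref{main:omnibus}. Let $A\in\Art$,
$M\in\cC_{\geq0}$, and $\eta\colon A\to k\oplus M[1]$. The cobar construction
on the diagram $A\to k\oplus M[1]\leftarrow k$ is a cosimplicial Artinian
algebra
\[
C^q=A\times_k\underbrace{(k\oplus M[1])\times_k\dots\times_k
(k\oplus M[1])}_{q},
\]
coaugmented by $C^{-1}=A_\eta$. The following descent statement is the
technical form of the theorem.

\begin{thm}\label{thm:descent}
For every normed $k$-module $N$ that is bounded above, the map
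\[
\colim_{[q]\in\Delta^{\op}}\hom(LC^q,N)\longrightarrow\hom(LA_\eta,N)
\]
is an equivalence.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main:omnibus} from
Theorem~\ref{thm:descent}]
By definition, $\FMP$ is the localization of the presentable category $\cP$
at the small set of maps
\[
g_\eta\colon\Spf A\amalg_{\Spf(k\oplus M[1])}\Spf k\longrightarrow\Spf A_\eta,
\]
where the pushout is formed in $\cP$. A pushout is the geometric
realization of the two-sided bar construction for the coproduct, and
$\Spf$ takes finite products to coproducts. So the source of $g_\eta$ is
the realization of $\Spf C^\bullet$, and Theorem~\ref{thm:descent} says that
$Tg_\eta$ is an equivalence.

Let $\cW$ be the class of maps $g$ in $\cP$ such that $T(g\amalg\id_Z)$ is
an equivalence for every $Z\in\cP$. Since $T$ preserves sifted colimits in
$\cP$, it suffices to test this for $Z=\Spf B$. In the notation
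of~\eqref{eq:product}, we have $g_\eta\amalg\id_{\Spf B}\simeq g_{\eta'}$, so
every $g_\eta$ lies in $\cW$.

The class $\cW$ contains the equivalences, has the two-out-of-three
property, and is closed under sifted colimits in the arrow category. It is
closed under finite coproducts because
$g\amalg g'=(g\amalg\id)\circ(\id\amalg g')$. It is therefore closed under
all colimits in the arrow category, and in particular under cobase change.
Thus $\cW$ is strongly saturated. By \cite[5.5.4.15]{HTT}, it contains the
localization map $X\to X^{\mathrm{loc}}$ for every $X\in\cP$.

A sifted colimit in $\FMP$ is the localization of the colimit in $\cP$, so
the restriction of $T$ to $\FMP$ preserves sifted colimits. By
Proposition~\ref{prop:tangent}, it is also conservative and preserves
limits. It therefore has a left adjoint, and it is monadic by the
Barr--Beck theorem \cite[4.7.3.5]{HA}. The equivalences
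\[
\Map(M^\vee,TX)\simeq\Omega^\infty(TX)(M)\simeq X(k\oplus M)
\]
identify the left adjoint on $M^\vee$.
\end{proof}

The normed modules $N$ that satisfy the conclusion of
Theorem~\ref{thm:descent} are closed under extensions. By
Proposition~\ref{prop:resolution}, we may therefore assume that $N=rW$ for a
$k$-module $W$ that is bounded above. In this case
Proposition~\ref{prop:adjoints} gives
\[
\hom(LC^q,rW)\simeq\hom_k(k\otimes_{C^q}L_{C^q/\Lambda},W)
\]
for $q\geq-1$. In the transitivity sequence
\[
k\otimes_{C^q}L_{C^q/\Lambda}\longrightarrow L_{k/\Lambda}
\longrightarrow L_{k/C^q},
\]
the middle term is constant in $q$. So Theorem~\ref{thm:descent} follows
from the next lemma, which involves neither the norms nor $\Lambda$.

\begin{lem}\label{lem:descent}
For every $k$-module $W$ that is bounded above, the augmented simplicial
spectrum $\hom_k(L_{k/C^\bullet},W)$ is a colimit diagram.
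\end{lem}

\begin{proof}
By Proposition~\ref{prop:lift} below, $UC^\bullet\simeq F^0R^\bullet$ for a
coaugmented cosimplicial finite thickening $R^\bullet$ that satisfies the
hypothesis of Proposition~\ref{prop:polynomial}. Put
\[
E_w^\bullet=F^0L_{k/R^\bullet}/F^{w+1}L_{k/R^\bullet}.
\]
By that proposition, $E_w^\bullet$ is $w$-finite, so
$\hom_k(E_w^\bullet,W)$ is a colimit diagram. For each fixed $q\geq-1$,
Proposition~\ref{prop:connectivity} shows that the connectivity of
$F^wL_{k/R^q}$ tends to infinity with $w$. Since $W$ is bounded above,
$\colim_w\hom_k(F^wL_{k/R^q},W)=0$, and so
\[
\hom_k(L_{k/C^q},W)\simeq\colim_w\hom_k(E^q_w,W).
\]
A colimit of colimit diagrams is a colimit diagram.
\end{proof}

The only step left is to construct the filtration.

\begin{prop}\label{prop:lift}
For every $A\in\Art$, there is a finite thickening $R$ with
$F^0R\simeq UA$ over $k$. For every $\eta$ as above, $UC^\bullet$ lifts to a
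coaugmented cosimplicial finite thickening $R^\bullet$ such that
$\gr^aR^\bullet$ is $1$-finite for all $a\geq1$.
\end{prop}

\begin{proof}
The first statement holds for $A=k$. We show that the first statement for
$A$ implies the second for $\eta$. Since $C^{-1}=A_\eta$, this proves both by
induction.

Let $R$ be a finite thickening of depth $d$ that lifts $UA$, and put
$V=uM$ and $D=k\otimes_RL_{R/\bS}$. Maps from $R$ to split square-zero
extensions of $k$ are corepresented by $D$, and the map $U\eta$ corresponds
to a map of $k$-modules $F^0D\to V[1]$. The filtered module $L_{k/\bS}$ has
$F^w=0$ for $w\geq1$, so transitivity gives
\[
F^wD\simeq\Sigma^{-1}F^wL_{k/R}\qquad(w\geq1).
\]
Since $V$ is bounded above, Proposition~\ref{prop:connectivity} provides a
$w\geq1$ for which the composite $F^{w+1}D\to F^0D\to V[1]$ is null.
By~\eqref{eq:filtmaps}, $U\eta$ then lifts to a map of filtered $E_\infty$
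algebras $R\to k\oplus V[1](w)$ over $k$.

Let $R^\bullet$ be the cobar construction, formed with products over $k$, on
\[
R\longrightarrow k\oplus V[1](w)\longleftarrow k,
\]
coaugmented by the pullback. Since $U$ and $F^0$ preserve limits,
$F^0R^\bullet\simeq UC^\bullet$. As a filtered $G$-spectrum, $R^q$ is an
extension of $R$ by $V[1](w)^{\oplus q}$ when $q\geq0$, and by $V(w)$ when
$q=-1$. The module $V$ is connective, and $\gr^0V(w)=0$ because $w\geq1$.
So each $R^q$ is a finite thickening of depth $\max(d,w)$. For $a\geq1$, the
object $\gr^aR^\bullet$ is the cobar construction on
$\gr^aR\to\gr^aV[1](w)\leftarrow0$ in $\Sp^G$, coaugmented by the fiber. Its
normalized terms vanish above degree $1$, and its totalization is that
fiber, so it is $1$-finite.
\end{proof}

\section{Speculations on operations and on other kinds of norms}
\label{sec:speculation}

Nothing in this section is claimed as a theorem. Over $\mathbb F_p$,
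Brantner--Mathew~\cite{BrMa} give bases for the homotopy groups of free
partition Lie algebras, and it would be useful to have the same for $\bL$.
Theorem~\ref{main:main} and Proposition~\ref{prop:resolution} suggest an
approach. The spectrum $\bL(M^\vee)(N)$ has a finite filtration whose
layers are spectra of $k$-module maps out of the extended powers
$(K_n\otimes(uM)^{\otimes_k n})_{h\Sigma_n}$. We expect the connecting maps to
record how the norms interact with brackets and power operations.

Theorem~\ref{main:classical} has a companion for animated commutative
rings, and Hill's Andr\'e--Quillen theory~\cite{Hill} points to an
equivariant form of it.

\begin{conj}
Theorem~\ref{main:omnibus} remains true when $\NO$-algebras are replaced by
animated Tambara functors.
\end{conj}

The deduction of Theorem~\ref{main:omnibus} from Theorem~\ref{thm:descent}
is formal and applies in that setting. What is missing is a replacement for
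Proposition~\ref{prop:resolution}, since Theorem~\ref{thm:tD} concerns
homotopical symmetric powers and not strict ones.

Finally, one can ask about compact Lie groups and about ultra-commutative
global ring spectra. The splitting of Theorem~\ref{thm:tD} holds for
compact Lie groups, with summands indexed by subgroups of finite
index~\cite{BlMa}. However, already for the circle there is no bound on the
lengths of chains of finite index inclusions, so our proof that $Q$ is
nilpotent breaks down. We expect the main theorem to persist for
coefficient categories whose objects each involve only finitely many
isotropy groups, and we do not know whether it holds for all bounded
coefficients.

\end{document}
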